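\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem \ref{thm:identity} Restated}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{A Short Proof of the Kronecker-Hutchinson Variance Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchinson's estimator can be run with query vectors $\vx=\otimes_{i=1}^k\vx_i$ whose factors are independent Gaussian or Rademacher vectors.
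Meyer and Avron bounded its variance in terms of the partial traces and partial transposes of the input matrix, with equality for Gaussians.

We give a short, self-contained proof of their theorem that uses no induction, no conditioning, and no comparison between distributions.
We strengthen the bound to an identity that is bilinear in two input matrices.
Such an identity only has to be checked on Kronecker products, where it follows from the case $k=1$ by the distributive law.
The identity also gives the exact variance for Rademacher factors, and the same argument corrects the complex version of the theorem.
\end{abstract}

\section{Introduction}

Suppose we want the trace of a matrix $\mA\in\R^{d^k\times d^k}$ that we can multiply only by vectors of the form $\vx=\vx_1\otimes\cdots\otimes\vx_k$ with $\vx_i\in\R^d$.
This situation arises when $\mA$ is stored as a tensor network \cite{FKEG}.
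If the factors are independent and $\E[\vx_i\vx_i^\top]=\mI$, then $\E[\vx\vx^\top]=\otimes_i\E[\vx_i\vx_i^\top]=\mI$, and so $\E[\vx^\top\mA\vx]=\tr(\mA)$.
Averaging over $\ell$ independent copies of $\vx$ gives the \emph{Kronecker-Hutchinson estimator}
\[
H_\ell(\mA)=\frac1\ell\sum_{j=1}^\ell{\vx^{(j)}}^\top\mA\vx^{(j)},
\]
whose mean squared error is $\frac1\ell\Var[\vx^\top\mA\vx]$.
The main theorem of Meyer and Avron \cite{MA} describes this variance for every $\mA$.
The purpose of this paper is to prove that theorem simply.

\subsection{Prior Work}

For $k=1$, the estimator and its variance are due to Girard \cite{Girard} and Hutchinson \cite{Hutchinson}.
Bujanovi\'c and Kressner \cite{BK} study $k=2$, and a worst-case bound of order $3^k$ for Rademacher factors follows from Ahle et al.\ \cite{Ahle}.
Bamberger, Krahmer, and Ward \cite{BKW} bound the central moments of $\vx^\top\mA\vx$ up to constants depending on $k$.
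Partial traces and the average of all partial transposes already appear in their work, as does the remark that the terms containing centered squares vanish for Rademacher factors.

Meyer and Avron \cite{MA} obtain the exact constants by integrating out one factor at a time.
They introduce post-measurement reduced density matrices and derive a recurrence for the expected squared norms of these random matrices.
One induction solves the recurrence, a second handles the second moment, and a final combinatorial argument reindexes the resulting sum.

For Gaussian factors, another route goes through the fourth-moment tensor of $\vx$.
Cama\~no, Epperly, Meyer, and Tropp \cite{CEMT} compute this tensor for real and complex Gaussian matrix product states, which include Gaussian Kronecker vectors as the case of bond dimension one.
For real Kronecker vectors, Isserlis' theorem \cite{Isserlis} writes the tensor as a sum of $3^k$ pairings.
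To reach the theorem from there, one must contract each pairing with two copies of $\mA$ and regroup the results into $2^k$ squared norms.
Individual contractions can be negative, so Rademacher factors need a further argument, such as a comparison of moment operators in the semidefinite order.

Like that route, our proof rests on the fact that moments factor over independent subsystems.
This is a standard tool, also in the study of local randomized measurements (see, e.g., \cite{WMLC}).
Checking a bilinear identity on elementary tensors is equally standard.
What we add is the choice of an identity for which this check proves the entire theorem.

\subsection{Our Contributions}

For $\cS\subseteq[k]$, let $\tr_\cS(\mA)$ be the partial trace of $\mA$ over the subsystems in $\cS$.
Let $\bar\mA=2^{-k}\sum_{\cV\subseteq[k]}\mA^{\top_\cV}$ be the average of the partial transposes of $\mA$.
Section~\ref{sec:prelims} recalls both operations.
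We give a new proof of the following result.

\begin{theorem}[{Meyer and Avron \cite[Theorem 1]{MA}}]
\label{thm:main}
Let $\vx_1,\ldots,\vx_k\in\R^d$ be independent, each either Rademacher or standard Gaussian, and let $\vx=\otimes_{i=1}^k\vx_i$.
Every $\mA\in\R^{d^k\times d^k}$ satisfies
\[
\Var[\vx^\top\mA\vx]\le\sum_{\cS\subsetneq[k]}2^{k-|\cS|}\,\|\tr_\cS(\bar\mA)\|_F^2,
\]
with equality when all the factors are Gaussian.
\end{theorem}

The theorem is easy when $\mA$ is itself a Kronecker product, since $\vx^\top\mA\vx$ is then a product of independent scalars.
Such matrices span the whole space.
An inequality between quadratic forms cannot be verified on a spanning set, but an identity between bilinear forms can.
We therefore use two matrices instead of one, and we record which entries the Rademacher distribution drops from the Frobenius norm.

For matrices of equal size, write
\[
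\langle\mA,\mB\rangle_\mW=\sum_{a,b}[\mW]_{ab}[\mA]_{ab}[\mB]_{ab}
\qquad\text{and}\qquad
\|\mA\|_\mW^2=\langle\mA,\mA\rangle_\mW .
\]
Call a random vector $\vy\in\R^d$ \emph{standardized} if its entries are independent and have mean zero, variance one, and finite fourth moments.
Its \emph{weight matrix} $\mW\in\R^{d\times d}$ has ones off the diagonal, and $[\mW]_{aa}=\frac12\Var[y_a^2]$.
The diagonal weights are $1$ for a Gaussian vector and $0$ for a Rademacher vector.

\begin{theorem}
\label{thm:identity}
Let $\vx_1,\ldots,\vx_k\in\R^d$ be independent standardized vectors with weight matrices $\mW_1,\ldots,\mW_k$.
Let $\vx=\otimes_{i=1}^k\vx_i$ and $\mW_\cS=\otimes_{i\notin\cS}\mW_i$.
For all $\mA,\mB\in\R^{d^k\times d^k}$,
\[
\E[(\vx^\top\mA\vx)(\vx^\top\mB\vx)]
=\sum_{\cS\subseteq[k]}2^{k-|\cS|}\,\langle\tr_\cS(\bar\mA),\tr_\cS(\bar\mB)\rangle_{\mW_\cS}.
\]
\end{theorem}

Both theorems are proven in Section~\ref{sec:variance}.
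One computation covers Gaussian, Rademacher, and mixed factors.
It never forms the fourth-moment tensor and has no terms to regroup, because the $2^k$ summands are just the terms in a product of $k$ binomials.

The remaining sections contain consequences.
Section~\ref{sec:psd} recovers the $3^k$ rate of \cite{MA} for positive semidefinite (PSD) matrices, and Section~\ref{sec:complex} treats complex factors.

\section{Preliminaries}
\label{sec:prelims}

We write $[k]=\{1,\ldots,k\}$, and $\hat\mA=\frac12(\mA+\mA^\top)$ for the symmetric part of a matrix.
A Rademacher vector has independent entries, uniform on $\{\pm1\}$.
Empty products, including empty Kronecker products, equal $1$.

\subsection{Kronecker Product}

Index the rows and columns of a $d^k\times d^k$ matrix by tuples $a,b\in[d]^k$.
The Kronecker product of $d\times d$ matrices has entries $[\otimes_i\mA_i]_{ab}=\prod_i[\mA_i]_{a_ib_i}$, and likewise for vectors.
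Every matrix with a single nonzero entry has this form, so Kronecker products span $\R^{d^k\times d^k}$.
Summing over each pair $(a_i,b_i)$ separately gives
\begin{equation}
\label{eq:factor}
(\otimes_i\vx_i)^\top(\otimes_i\mA_i)(\otimes_i\vx_i)=\prod_i\vx_i^\top\mA_i\vx_i,
\qquad
\langle\otimes_i\mA_i,\otimes_i\mB_i\rangle_{\otimes_i\mW_i}=\prod_i\langle\mA_i,\mB_i\rangle_{\mW_i}.
\end{equation}

\subsection{The Partial Trace and Partial Transpose Operators}

The \emph{partial trace} $\tr_\cS(\mA)$ is obtained from $[\mA]_{ab}$ by setting $a_i=b_i$ and summing over this common value, for each $i\in\cS$.
The \emph{partial transpose} $\mA^{\top_\cV}$ is obtained by exchanging $a_i$ and $b_i$ for each $i\in\cV$.
Both maps are linear and preserve the trace.
On a Kronecker product, the first replaces the factors in $\cS$ by their traces, and the second transposes the factors in $\cV$.
Hence, if $\mA=\otimes_i\mA_i$, then $\bar\mA=\otimes_i\frac12(\mA_i+\mA_i^\top)=\otimes_i\hat\mA_i$, and
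\begin{equation}
\label{eq:partial}
\tr_\cS(\bar\mA)=\Big(\prod_{i\in\cS}\tr(\mA_i)\Big)\bigotimes_{i\notin\cS}\hat\mA_i .
\end{equation}

\section{The Exact Variance of the Estimator}
\label{sec:variance}

We start with the classical computation for $k=1$ \cite{Girard,Hutchinson}, stated for two matrices.

\begin{lemma}
\label{lem:one}
Let $\vy\in\R^d$ be standardized with weight matrix $\mW$.
For all $\mA,\mB\in\R^{d\times d}$,
\[
\E[(\vy^\top\mA\vy)(\vy^\top\mB\vy)]=\tr(\mA)\tr(\mB)+2\langle\hat\mA,\hat\mB\rangle_\mW .
\]
\end{lemma}

\begin{proof}
Expand
\[
\vy^\top\mA\vy=\tr(\mA)+\sum_a[\hat\mA]_{aa}(y_a^2-1)+2\sum_{a<b}[\hat\mA]_{ab}\,y_ay_b,
\]
and do the same for $\mB$.
The variables $1$, $y_a^2-1$, and $y_ay_b$ (for $a<b$) are pairwise orthogonal: given two of them, some coordinate occurs in only one, and it contributes an independent factor of mean zero.
Their second moments are $1$, $2[\mW]_{aa}$, and $1$.
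The expectation is therefore
\[
\tr(\mA)\tr(\mB)+2\sum_a[\mW]_{aa}[\hat\mA]_{aa}[\hat\mB]_{aa}+4\sum_{a<b}[\hat\mA]_{ab}[\hat\mB]_{ab},
\]
which is the claimed value because $\hat\mA$ and $\hat\mB$ are symmetric.
\end{proof}

\begin{restated}
Let $\vx=\otimes_{i=1}^k\vx_i$ have independent standardized factors with weight matrices $\mW_i$, and let $\mW_\cS=\otimes_{i\notin\cS}\mW_i$.
For all $\mA,\mB\in\R^{d^k\times d^k}$,
\[
\E[(\vx^\top\mA\vx)(\vx^\top\mB\vx)]
=\sum_{\cS\subseteq[k]}2^{k-|\cS|}\,\langle\tr_\cS(\bar\mA),\tr_\cS(\bar\mB)\rangle_{\mW_\cS}.
\]
\end{restated}

\begin{proof}
Both sides are bilinear in $(\mA,\mB)$, so we may assume that $\mA=\otimes_i\mA_i$ and $\mB=\otimes_i\mB_i$.
Then
\begin{align}
\E[(\vx^\top\mA\vx)(\vx^\top\mB\vx)]
&=\prod_{i=1}^k\Big(\tr(\mA_i)\tr(\mB_i)+2\langle\hat\mA_i,\hat\mB_i\rangle_{\mW_i}\Big)\label{eq:product}\\
&=\sum_{\cS\subseteq[k]}2^{k-|\cS|}\prod_{i\in\cS}\tr(\mA_i)\tr(\mB_i)\prod_{i\notin\cS}\langle\hat\mA_i,\hat\mB_i\rangle_{\mW_i}\notag\\
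&=\sum_{\cS\subseteq[k]}2^{k-|\cS|}\,\langle\tr_\cS(\bar\mA),\tr_\cS(\bar\mB)\rangle_{\mW_\cS}.\notag
\end{align}
The first line uses \eqref{eq:factor}, independence, and Lemma~\ref{lem:one}.
The second multiplies out the product, and the third uses \eqref{eq:factor} and \eqref{eq:partial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mB=\mA$ in Theorem~\ref{thm:identity}.
The term $\cS=[k]$ equals $(\tr(\mA))^2=(\E[\vx^\top\mA\vx])^2$, so
\begin{equation}
\label{eq:variance}
\Var[\vx^\top\mA\vx]=\sum_{\cS\subsetneq[k]}2^{k-|\cS|}\,\|\tr_\cS(\bar\mA)\|_{\mW_\cS}^2 .
\end{equation}
For Gaussian or Rademacher factors, every entry of $\mW_\cS$ is $0$ or $1$, so $\|\cdot\|_{\mW_\cS}\le\|\cdot\|_F$.
If all factors are Gaussian, then every entry is $1$, so $\|\cdot\|_{\mW_\cS}=\|\cdot\|_F$.
\end{proof}

Equation~\eqref{eq:variance} holds for all standardized factors.
In particular, it gives the exact variance for Rademacher factors, where \cite{MA} gives an upper bound.
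Before taking the norm of $\tr_\cS(\bar\mA)$, one deletes the entries that have $a_i=b_i$ for some Rademacher factor $i\notin\cS$.

\subsection{Removing the Partial Transposes}

\begin{corollary}[{\cite[Theorem 2]{MA}}]
\label{cor:nobar}
In the setting of Theorem~\ref{thm:main},
\[
\Var[\vx^\top\mA\vx]\le\sum_{\cS\subsetneq[k]}2^{k-|\cS|}\,\|\tr_\cS(\mA)\|_F^2,
\]
with equality when all the factors are Gaussian and $\mA=\bar\mA$.
\end{corollary}

\begin{proof}
By \eqref{eq:partial} and linearity, $\tr_\cS(\bar\mA)$ is the average of the partial transposes of $\tr_\cS(\mA)$.
A partial transpose only permutes entries, so the triangle inequality gives $\|\tr_\cS(\bar\mA)\|_F\le\|\tr_\cS(\mA)\|_F$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Cost of the Estimator for PSD Matrices}
\label{sec:psd}

For completeness, we deduce the worst-case rate.
The deduction and the hard instance are those of \cite{MA}.

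\begin{corollary}
\label{cor:psd}
In the setting of Theorem~\ref{thm:main}, every PSD matrix $\mA$ satisfies $\Var[\vx^\top\mA\vx]\le(3^k-1)(\tr(\mA))^2$.
Thus $\ell\ge3^k/\varepsilon^2$ samples make the standard deviation of $H_\ell(\mA)$ at most $\varepsilon\tr(\mA)$.
\end{corollary}

\begin{proof}
The matrix $\tr_\cS(\mA)$ is a sum of principal submatrices of $\mA$, so it is PSD.
Its Frobenius norm is then at most its trace, which is $\tr(\mA)$.
Apply Corollary~\ref{cor:nobar} and $\sum_{\cS\subsetneq[k]}2^{k-|\cS|}=3^k-1$.
\end{proof}

\subsection{A Matching Lower Bound}

Let $\mA$ be the all-ones matrix.
It is PSD, has trace $d^k$, and is a Kronecker product of $d\times d$ all-ones matrices.
With $\mB=\mA$, the $i$th factor in \eqref{eq:product} equals $3d^2-2d+2\tr(\mW_i)$.
Therefore
\[
\frac{\Var[\vx^\top\mA\vx]}{(\tr(\mA))^2}=\prod_{i=1}^k\Big(3-\frac2d+\frac{2\tr(\mW_i)}{d^2}\Big)-1 .
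\]
This equals $3^k-1$ for Gaussian factors, so Corollary~\ref{cor:psd} is sharp.
For any standardized factors, it is at least $(3-\frac2d)^k-1$.

\section{Complex-Valued Queries}
\label{sec:complex}

A complex Gaussian vector has independent entries distributed as $(g+\mathrm{i}h)/\sqrt2$, where $g$ and $h$ are independent standard Gaussians.
A complex Rademacher vector has independent entries, uniform on $\{\pm1,\pm\mathrm{i}\}$.
We give each the weight matrix of its real counterpart.
We write $*$ for the conjugate transpose, and $\Var[Z]=\E|Z-\E Z|^2$.

\begin{theorem}
\label{thm:complex}
Let $\vx_1,\ldots,\vx_k\in\mathbb{C}^d$ be independent, each either complex Rademacher or complex Gaussian, and let $\vx=\otimes_{i=1}^k\vx_i$.
Every $\mA\in\R^{d^k\times d^k}$ satisfies
\[
\Var[\vx^*\mA\vx]=\sum_{\cS\subsetneq[k]}\|\tr_\cS(\mA)\|_{\mW_\cS}^2\le\sum_{\cS\subsetneq[k]}\|\tr_\cS(\mA)\|_F^2,
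\]
with equality when all the factors are complex Gaussian.
\end{theorem}

\begin{proof}
Let $\vy$ be one factor, with weight matrix $\mW$.
For $\mA\in\R^{d\times d}$,
\[
\vy^*\mA\vy=\tr(\mA)+\sum_a[\mA]_{aa}(|y_a|^2-1)+\sum_{a\ne b}[\mA]_{ab}\,y_a^*y_b .
\]
The variables $1$, $|y_a|^2-1$, and $y_a^*y_b$ have absolute second moments $1$, $[\mW]_{aa}$, and $1$, and they are pairwise orthogonal.
The only pairs not covered by the argument of Lemma~\ref{lem:one} are $y_a^*y_b$ and $y_b^*y_a$, whose inner product is $(\E[y_a^2])^*\E[y_b^2]=0$.
So, for $\mA,\mB\in\R^{d\times d}$,
\[
\E[(\vy^*\mA\vy)(\vy^*\mB\vy)^*]=\tr(\mA)\tr(\mB)+\langle\mA,\mB\rangle_\mW .
\]
For real Kronecker products $\mA=\otimes_i\mA_i$ and $\mB=\otimes_i\mB_i$, independence now gives
\[
\E[(\vx^*\mA\vx)(\vx^*\mB\vx)^*]
=\prod_{i=1}^k\Big(\tr(\mA_i)\tr(\mB_i)+\langle\mA_i,\mB_i\rangle_{\mW_i}\Big)
=\sum_{\cS\subseteq[k]}\langle\tr_\cS(\mA),\tr_\cS(\mB)\rangle_{\mW_\cS}.
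\]
The outer expressions are bilinear over $\R$, so they agree for all real $\mA$ and $\mB$.
Take $\mB=\mA$, subtract $|\E[\vx^*\mA\vx]|^2=(\tr(\mA))^2$, and bound the weights as in the proof of Theorem~\ref{thm:main}.
\end{proof}

The matrix $\bar\mA$ does not appear here, because $y_a^*y_b$ and $y_b^*y_a$ are orthogonal rather than equal.
Theorem~9 of the arXiv version of \cite{MA} asserts the smaller bound $\sum_{\cS\subsetneq[k]}\|\tr_\cS(\bar\mA)\|_F^2$, which can fail even for PSD matrices.
Take $d=k=2$ and
\[
\mA=\mI_4+\mK\otimes\mK,\qquad\mK=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
This matrix is PSD, since $\mK\otimes\mK$ is symmetric and squares to $\mI_4$.
We have $\bar\mA=\mI_4$, and tracing out one subsystem from either $\mA$ or $\bar\mA$ gives $2\mI_2$.
For complex Gaussian factors, the variance is therefore $8+8+8=24$, while the sum with $\bar\mA$ is $4+8+8=20$.

The worst-case rate in \cite{MA} is unaffected.
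For PSD $\mA$, Theorem~\ref{thm:complex} and $\|\tr_\cS(\mA)\|_F\le\tr(\mA)$ give $\Var[\vx^*\mA\vx]\le(2^k-1)(\tr(\mA))^2$.

\section{Conclusion}

The variance formula of Meyer and Avron is the product of $k$ copies of the classical formula, extended by bilinearity.
Each subsystem contributes either a trace or twice an inner product of symmetric parts.
The first choice produces the partial traces, and the second produces both the powers of two and the matrix $\bar\mA$.
Passing from Gaussian to Rademacher factors only deletes some of the squares in the resulting sum.

\begin{thebibliography}{99}

\bibitem{Ahle}
T.~D. Ahle, M.~Kapralov, J.~B.~T. Knudsen, R.~Pagh, A.~Velingker, D.~P. Woodruff, and A.~Zandieh.
Oblivious sketching of high-degree polynomial kernels.
In \emph{Proceedings of SODA}, 2020.

\bibitem{BKW}
S.~Bamberger, F.~Krahmer, and R.~Ward.
The Hanson--Wright inequality for random tensors.
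arXiv:2106.13345, 2021.

\bibitem{BK}
Z.~Bujanovi\'c and D.~Kressner.
Norm and trace estimation with random rank-one vectors.
\emph{SIAM J. Matrix Anal. Appl.}, 42(1):202--223, 2021.

\bibitem{CEMT}
C.~Cama\~no, E.~N. Epperly, R.~A. Meyer, and J.~A. Tropp.
Linear algebra at exponential scale via tensor network dimension reduction.
arXiv:2606.15350, 2026.

\bibitem{FKEG}
N.~Feldman, A.~Kshetrimayum, J.~Eisert, and M.~Goldstein.
Entanglement estimation in tensor network states via sampling.
arXiv:2202.04089, 2022.

\bibitem{Girard}
D.~A. Girard.
A fast `Monte-Carlo cross-validation' procedure for large least squares problems with noisy data.
\emph{Numer. Math.}, 56:1--23, 1989.

\bibitem{Hutchinson}
M.~F. Hutchinson.
A stochastic estimator of the trace of the influence matrix for Laplacian smoothing splines.
\emph{Comm. Statist. Simulation Comput.}, 18(3):1059--1076, 1989.

\bibitem{Isserlis}
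L.~Isserlis.
On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables.
\emph{Biometrika}, 12:134--139, 1918.

\bibitem{MA}
R.~A. Meyer and H.~Avron.
Hutchinson's estimator is bad at Kronecker-trace-estimation.
arXiv:2309.04952, 2023.

\bibitem{WMLC}
M.~West, A.~A. Mele, M.~Larocca, and M.~Cerezo.
Real classical shadows.
arXiv:2410.23481, 2024.

\end{thebibliography}

\end{document}
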